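\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\pto}{\xrightarrow{\mathbb{P}}}
\DeclareMathOperator{\bd}{blkdiag}
\DeclareMathOperator{\tr}{tr}

\title{Fully Efficient Subdata Selection for\\ Clusterwise Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subdata selection makes it feasible to fit clusterwise linear regression models to very large datasets. Existing theory gives the optimal order of the inverse Fisher information for normal or lognormal covariates, a fixed subdata size, and restricted parameters. We develop a two-stage method that also attains the optimal constant. Its $D$-efficiency, relative to the best subdata for the true parameters, tends to one, and its estimator is asymptotically normal with the corresponding covariance matrix. When the cluster variances differ, this holds for arbitrary covariates and subdata sizes, provided that no single point carries a fixed share of the information. For normal and all other log-concave covariates, it holds for every parameter value and every diverging subdata size. We also find the efficiency of the IBOSS method and settle its behavior for positively correlated lognormal covariates.
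\end{abstract}

\section{Introduction}

Large datasets are often pooled from sources that obey different laws, so that one regression equation rarely describes them. Mixture-of-Experts models \citep{Jacobs} give each hidden cluster its own equation. The basic case is clusterwise linear regression (CLR) \citep{DeSarbo}. Its likelihood has many local maxima, and the repeated runs of the EM algorithm needed to fit it are costly when the full data size $N$ is large. One remedy is to analyze well-chosen \emph{subdata} of size $k$.

The Information-Based Optimal Subdata Selection (IBOSS) method of \citet{WYS} was designed for linear regression. For each of the $p$ covariates in turn, it takes the remaining points with the $r=k/(2p)$ largest and $r$ smallest values. \citet{LSY} extended it to CLR models, whose Fisher information has no closed form. They use the information that would be available with known cluster labels as a surrogate. For fixed $k$, they show that the error of this surrogate vanishes on IBOSS subdata, and that the inverse information for each slope has the optimal order (Theorems 3.2 and 3.3; we refer throughout to the arXiv version). The covariates must be normal or lognormal, and the regression coefficients must satisfy a separation condition. In the lognormal case, every covariate must also be negatively correlated with another one. On the basis of simulations, they suggest that this last condition is unnecessary.

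Other work aims at exact optimality through bounded approximate designs. \citet{PW} and \citet{GS} study the selection of a fixed proportion of the data. \citet{Yang} give a convergent algorithm that finds a nearly optimal design once the information matrices of the points are supplied; for CLR models they use the surrogate. These results do not say whether the best true information in a CLR model can be reached when the parameters are unknown, or whether any estimator attains it.

We answer both questions. Our main result, Theorem~\ref{main}, improves the theorem of \citet{LSY} in three ways.
\begin{enumerate}
\item It gives the optimal constant. In the simulation settings of \citet{LSY}, the limiting $D$-efficiency of IBOSS is at most $0.72$, whereas that of the new method is $1$.
\item It covers arbitrary covariates with vanishing leverage and arbitrary regression coefficients when the cluster variances differ. The subdata size may diverge at any speed, and the error of the surrogate need not vanish. Equal variances are covered for log-concave, multivariate $t$ and lognormal covariates, among others.
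\item It gives the limiting distribution of an estimator, in addition to the limit of an information matrix.
\end{enumerate}
For bounded $k$, we obtain the optimal order for every dataset when the variances differ, and the optimal constant for elliptical and lognormal covariates.

Section~\ref{model} sets up the problem, and Section~\ref{results} contains the main results. Section~\ref{iboss} evaluates IBOSS, and Section~\ref{concl} lists what remains open. The proofs are in the Appendix.

\section{Clusterwise Linear Regression and Subdata Selection}\label{model}

Let $z_i\in\R^p$ be the $i$th covariate vector, $x_i=(1,z_i^T)^T$, and $q=p+1$. We assume that the $x_i$ span $\R^q$. Given the covariates, the responses are independent, with
\[
y_i\sim\sum_{g=1}^G\pi_g\,\phi(\cdot\,|\,x_i^T\beta_g,\sigma_g^2),\qquad i=1,\dots,N,
\]
where $\phi$ is the normal density. Thus $y_i=x_i^T\beta_g+\sigma_ge_i$ if point $i$ is in cluster $g$, with $e_i$ standard normal. The numbers $p\ge1$ and $G\ge2$ are fixed and known, and the vectors $\beta_g=(\beta_{g,0},\dots,\beta_{g,p})^T$ are distinct.

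Put $\eta=(\sigma_1^2,\dots,\sigma_G^2,\pi_1,\dots,\pi_{G-1})$ and $\theta=(\beta_1,\dots,\beta_G,\eta)$, which has dimension $d=G(p+3)-1$. The likelihood is unbounded as a variance tends to zero. We therefore fix a small $\kappa>0$ and assume that $\eta$ is interior to
\[
\cK=\{\eta:\ \pi_g\ge\kappa,\ \kappa\le\sigma_g^2\le1/\kappa,\ g=1,\dots,G\}.
\]
No bound is placed on the $\beta_g$.

For $\omega=(\mu_1,\dots,\mu_G,\eta)$, let $J(\omega)$ be the information matrix of the mixture $f_\omega=\sum_g\pi_g\phi(\cdot\,|\,\mu_g,\sigma_g^2)$. Let $J_C$ be the information matrix when the label is also observed. It is positive definite and depends only on $\eta$. With $D(x)=\bd(x^T,\dots,x^T,\Id_{2G-1})$, the true and the complete information for $\theta$ at $x$ are
\[
I(x)=D(x)^TJ\big(D(x)\theta\big)D(x),\qquad I_C(x)=D(x)^TJ_CD(x).
\]
We write $D_i=D(x_i)$. For $w\in\cW=\{w\in[0,1]^N:\sum_iw_i=k\}$, put
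\[
I(w)=\sum_iw_iI(x_i),\qquad M(w)=\sum_iw_ix_ix_i^T,
\]
and similarly for other information matrices. A set of points is identified with its indicator vector. Matrix inequalities are in the Loewner order, and $c,C$ are positive constants that may change from line to line.

The $D$-efficiency of subdata $S$ of size $k$ is
\[
\Eff(S)=\Big\{\det I(S)\Big/\max_{|T|=k}\det I(T)\Big\}^{1/d}.
\]
We call $S$ \emph{rate optimal} if $I(T)\le O_P(1)I(S)$ uniformly over $|T|=k$. The inverse information then has the optimal order for every linear combination of the parameters.

Let $I_*$ be the matrix of largest determinant in $\{I(w):w\in\cW\}$. It is unique when this determinant is positive, and it depends on the unknown $\theta$. This benchmark also covers randomized and sequential rules that choose each point before seeing its response. The successive scores of such a rule are martingale differences, so its information is $I(w)$, where $w_i$ is the probability of choosing point $i$. Rules that inspect all $N$ responses are outside our comparison.

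\section{Main results}\label{results}
\subsection{Bounding the Fisher information matrix from both sides}

The inequality $I(x)\le I_C(x)$ expresses the missing information principle \citep{Louis}. It can be reversed up to a constant, except where two clusters with the same variance have nearly the same mean. Define
\[
\cB=\{\beta_g-\beta_h:\ g\ne h,\ \sigma_g=\sigma_h\}.
\]
Let $\Delta(x)$ be the minimum of $|x^T(\beta_g-\beta_h)|$ over pairs of clusters with different slope vectors, with $\Delta(x)=\infty$ if there is no such pair.

\begin{theorem}\label{bounds}
(a) For every $\epsilon>0$ there is $c>0$, depending only on $\epsilon$ and $\eta$, such that
\[
c\,I_C(x)\le I(x)\le I_C(x)
\]
whenever $|x^Tb|\ge\epsilon$ for all $b\in\cB$. If the variances are distinct, this holds for all $x$ and all $\beta_1,\dots,\beta_G$.

(b) There is a positive definite matrix $\bar J$, depending only on $\theta$, such that $\bar I(x)=D(x)^T\bar JD(x)$ satisfies
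\[
\big(1-Ce^{-c\Delta(x)^2}\big)\bar I(x)\le I(x)\le\bar I(x)\quad\text{for all }x.
\]
For $|T|=k$ we have $\det\bar I(T)=C_\theta k^{2G-1}\{\det M(T)\}^G$, with $C_\theta>0$. If no two slope vectors agree, then $\bar I=I_C$.
\end{theorem}

\subsection{Selection Strategy}

A \emph{layer} of a finite set of vectors is a linearly independent subset such that every vector in the set is a combination of its members with coefficients in $[-2,2]$. This is the approximate barycentric spanner of \citet{AK}. By Cramer's rule, any basis of the span whose volume cannot be more than doubled by one exchange is a layer. For fixed $p$, their algorithm finds one in a bounded number of passes through the data.

\begin{algorithm}\label{peel}
Take a layer $B_1$ of $x_1,\dots,x_N$ and remove it. Take a layer $B_2$ of the remaining points, and so on. Let $S_0$ consist of the first $\lfloor k/q\rfloor$ layers, completed arbitrarily to $k$ points.
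\end{algorithm}

Peeling of this kind is a known device for constructing coresets \citep{AHY,MV}, and the first assertion below is a version of that idea. The second follows from Theorem~\ref{bounds}.

\begin{theorem}\label{rate}
For every dataset and every $q\le k\le N$, we have $M(w)\le9q^2M(S_0)$ for all $w\in\cW$. If the variances are distinct, then $I(w)\le C\,I(S_0)$ for all $w\in\cW$, where $C$ depends only on $p$ and $\eta$.
\end{theorem}

To reach the optimal constant, we estimate $\theta$ from a small pilot, as is common in subsampling \citep{WZM,Cheng}. Consistency of the pilot estimator is not enough here. The information at $x$ depends on the means $x^T\beta_g$, and the most informative points may be very far from the bulk of the data. We need the fitted means to be accurate at all candidate points at once. Layers give this, because accuracy on one layer passes to every point that remains after it.

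Clusters with equal variances raise a second difficulty: a fit may exchange their labels between distant regions. To prevent this we add the nearest neighbors of a space-filling design, an idea used for another purpose by \citet{Meng}.

\begin{algorithm}\label{two}
Fix an equidistributed sequence in $Q=[-2,2]^{2q}$, such as a Halton sequence, and an integer $m$ with $(q+1)m<k$.
\begin{enumerate}
\item Take the layers $B_1,\dots,B_m$, and let $R$ be the set of remaining points. For $i\in R$, form $\iota_i\in Q$ by joining the coefficient vector of $x_i$ in $B_m$ (padded with zeros if needed) and $x_i/\|x_i\|$. For each of the first $m$ terms of the sequence, choose the unused $i\in R$ with the nearest $\iota_i$. These points and the $m$ layers form the pilot $P$.
\item Let $\tilde\theta$ maximize the loglikelihood of $P$ over $\R^{qG}\times\cK$, to within $1$. Write $\tilde I$ for the information evaluated at $\tilde\theta$.
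\item Let $\cW'$ consist of the $w\in[0,1]^N$ that vanish on $P$ and sum to $k-|P|$. Maximize $\det\tilde I(w)$ over $\cW'$, to within a factor $1-o(1)$. Among the $w\in\cW'$ with this same matrix $\tilde I(w)$, take an extreme point. Let $S'$ hold its $k-|P|$ largest weights. The subdata is $\hat S=P\cup S'$.
\item Let $\hat\theta$ be the root of the likelihood equations for $S'$ that is nearest to $\tilde\theta$, or $\tilde\theta$ if there is none. Distance is the largest change in any $\sigma_g^2$, $\pi_g$ or $x_i^T\beta_g$ with $i\in S'$.
\end{enumerate}
\end{algorithm}

Step 1 takes $O(mN)$ operations for fixed $p$. The only global likelihood search is in Step 2, on at most $(p+2)m$ points. Step 3 requires one-dimensional integrals for the matrices $\tilde I(x_i)$, followed by a bounded design problem of the type solved by \citet{Yang}.

\subsection{Main Theorems}

For $a\in\R^q$, let $|a|_n$ be the root mean square of the $n$ largest values of $|x_i^Ta|$. It is nonincreasing in $n$. The largest share that one point can have in the information available to $k$ points is measured by
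\[
\lambda=\sup_{a\ne0}\frac{|a|_1^2}{k|a|_k^2}=\sup_{a\ne0}\frac{\max_i(x_i^Ta)^2}{\max_{|T|=k}a^TM(T)a}\ \ge\ \frac1k .
\]
The requirement $\lambda\to0$ is the analogue of the leverage condition of \citet{Huber} for asymptotic normality of least squares.

\begin{theorem}\label{main}
Let $N\to\infty$ and $k\to\infty$ with $k\le N$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(a)] The variances are distinct, and the covariates are arbitrary (fixed or random, and possibly changing with $N$) with $\lambda\pto0$.
\item[(b)] The $z_i$ are iid and $\theta$ is arbitrary. The density of $z_i$ is log-concave, or is multivariate $t$ with more than two degrees of freedom, or has bounded support and is bounded away from zero on some ball.
\item[(c)] The $z_i$ are iid $LN(\mu_z,\Sigma_z)$ with any nonsingular $\Sigma_z$, and $b_j\ne0$ for all $b\in\cB$ and $j=1,\dots,p$.
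\end{enumerate}
In case (a), take any $m\to\infty$ with $m\lambda\pto0$. In cases (b) and (c), take $m=\lceil\log k\rceil$. Then, after the fitted clusters are suitably labeled, Algorithm~\ref{two} satisfies
\begin{equation}\label{eq:main}
I_*^{-1/2}I(\hat S)I_*^{-1/2}\pto\Id_d
\qquad\text{and}\qquad
I_*^{1/2}(\hat\theta-\theta)\Rightarrow N(0,\Id_d).
\end{equation}
Moreover, $\Eff(\hat S)\pto1$, and $I(w)\le\{d+o_P(1)\}I(\hat S)$ uniformly over $w\in\cW$.
\end{theorem}

\noindent\textbf{Remark 1:} Other criteria can be handled too. Let $\Psi\ge0$ be continuous, nondecreasing, homogeneous of degree one and invariant under relabeling, and fix $\gamma\in(0,1)$. In Step 3, round $(1-\gamma)w^\Psi+\gamma w^D$, where $w^\Psi$ and $w^D$ maximize $\Psi(\tilde I(w))$ and $\det\tilde I(w)$ over $\cW'$. We show in the Appendix that then $\Psi(I(\hat S))\ge\{1-\gamma-o_P(1)\}\max_{\cW}\Psi(I(w))$.

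\medskip
\noindent\textbf{Remark 2:} No method allows the condition on the variances to be deleted from (a). Let $p=1$ and $z_i=(-1)^i$. With equal weights and variances, the lines $y=\pm1$ and the lines $y=\pm z$ give the same distribution of the data, so no estimator is consistent for both. This type of example is discussed by \citet{Hennig}.

\medskip
\noindent\textbf{Remark 3:} For bounded $k$, no method achieves either conclusion in this generality. With probability $(1-\pi_1)^k$, no selected point is in cluster 1, and the law of the subdata on that event does not involve $\beta_1$. Hence no estimator is consistent. In particular, the fixed-$k$ variance formulas of \citet{LSY} must be read as statements about the inverse information.

For efficiency, let $G=p=2$, $k=3$ and $\sigma_1\ne\sigma_2$, and let the data occupy the four corners of a square. Let the two means agree at one corner and be far apart at the others. All triangles formed by the corners have the same area. By Theorem~\ref{bounds}(b), almost no information is missing at the other three corners, while a fixed amount is missing at the first. So any subdata that uses the first corner has efficiency bounded away from $1$. The first point is chosen before any response is seen. For one of four symmetric parameter values, it is therefore the wrong corner with probability at least $1/4$.

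\medskip
For the distributions considered by \citet{LSY}, full efficiency is nevertheless possible with bounded $k$, and no pilot is needed. For elliptical covariates this requires no moment condition and no condition on $\theta$.

\begin{theorem}\label{nopilot}
In each of the following cases, $\det I(S)/\max_{|T|=k}\det\bar I(T)\pto1$ as $N\to\infty$, and hence $\Eff(S)\pto1$.
\begin{enumerate}
\item[(a)] We have $z_i=\mu_z+\Sigma_z^{1/2}\zeta_i$, where $\Sigma_z$ is nonsingular and the $\zeta_i$ are iid, spherically symmetric and unbounded. The size satisfies $q\le k=o(N)$. The rule that selects $S$ is invariant under affine maps of the covariates, no single exchange increases $\det M(S)$, and $\det M(S)/\max_T\det M(T)\pto1$. For example, $S$ may maximize $\det M$.
\item[(b)] The $z_i$ are iid $LN(\mu_z,\Sigma_z)$ with any nonsingular $\Sigma_z$, and $\beta_{g,j}\ne\beta_{h,j}$ for all $g\ne h$ and $j\ge1$. The size $k\ge q$ is fixed and is split as evenly as possible into $n_0+\dots+n_p$. The set $S$ consists of the points with the $n_j$ largest values of covariate $j$, for $j=1,\dots,p$, and the $n_0$ points that follow the $\lceil\sqrt N\rceil$ largest values of the first covariate. Duplicates are replaced arbitrarily.
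\end{enumerate}
\end{theorem}

\section{The Efficiency of IBOSS}\label{iboss}

We now return to the setting of \citet{LSY}. Let $k=2pr$ be fixed, let $S_{IB}$ be the IBOSS subdata, and let $\rho$ be the correlation matrix of a nonsingular $\Sigma_z$. Put $\Pi_k=n_0n_1\cdots n_p$, with the $n_j$ as in Theorem~\ref{nopilot}(b).

\begin{theorem}\label{ib}
(a) If $z_i\sim N(\mu_z,\Sigma_z)$, then IBOSS is rate optimal for every $\theta$, and
\[
\Eff(S_{IB})\le(\det\rho)^{G/d}+o_P(1).
\]
Equality holds if $\Sigma_zv$ has no zero entry for each nonzero difference $v$ of two slope vectors.

(b) Under condition (c) of Theorem~\ref{main}, IBOSS is rate optimal unless all entries of $\rho$ are positive and two clusters share both their intercept and their variance. In that exceptional case, $\Eff(S_{IB})\pto0$.

(c) If $z_i\sim LN(\mu_z,\Sigma_z)$ and $\beta_{g,j}\ne\beta_{h,j}$ for all $g\ne h$ and $j\ge1$, then
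\[
\Eff(S_{IB})\le(pr^{p+1}/\Pi_k)^{G/d}+o_P(1).
\]
Equality holds if every column of $\rho$ has a negative entry. That condition is necessary and sufficient for the $\beta_g$ block of $I(S_{IB})^{-1}$ to be asymptotically equivalent to $(\sigma_g^2/\pi_g)M(S_{IB})^{-1}$.
\end{theorem}

The last equivalence is the lognormal variance formula of \citet{LSY}. Their correlation condition is thus essential for that formula. It can be dropped for rate optimality, with exactly one exception.

Their simulations use $p=10$, $G=5$, $k=10000$ and all correlations equal to $0.5$. Then $d=64$ and $\det\rho=5.5\times0.5^9$. The limiting efficiency of IBOSS is about $0.70$ for normal covariates and at most $0.72$ for lognormal covariates. The rules in Theorem~\ref{nopilot} have limiting efficiency $1$ with the same $k$.

\section{Conclusions and Future Work}\label{concl}

Under the conditions of Theorem~\ref{main}, not knowing the parameters of a CLR model costs nothing asymptotically when subdata is selected. A pilot that uses a vanishing share of the budget suffices to find the best design, and a likelihood estimator attains the information of that design.

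Several questions remain. Remark 2 shows that equal variances require some condition on the covariates, but we do not have a necessary and sufficient one. When $\lambda$ does not vanish, we prove only the constant-factor bound of Theorem~\ref{rate}, except in the cases of Theorem~\ref{nopilot}. We have not carried out a numerical study, and the choice of $m$ in finite samples needs one. Finally, an unknown $G$ and gate functions that depend on the covariates are not treated here.

\appendix
\section{The Fisher Information Matrix}

Write $\phi_g=\phi(y\,|\,\mu_g,\sigma_g^2)$ and $f=f_\omega$. Derivatives are taken with respect to $\omega$. Call $\omega$ \emph{$\epsilon$-separated} if $|\mu_g-\mu_h|\ge\epsilon$ whenever $g\ne h$ and $\sigma_g=\sigma_h$.

We use a classical argument \citep{Teicher}. If the pairs $(\mu_g,\sigma_g)$ are distinct and the $Q_g$ are polynomials, then
\begin{equation}\label{indep}
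\sum_gQ_g(y)\phi_g\equiv0\quad\text{implies that every }Q_g=0.
\end{equation}
Indeed, among the nonzero terms, the one with the lexicographically largest $(\sigma_g,\mu_g)$ would dominate as $y\to\infty$.

\begin{lemma}\label{deriv}
Let $\tau=\min_g|y-\mu_g|$. On $\R^G\times\cK$, every derivative of $\log f$ of order $j\in\{1,2,3\}$ is bounded by $C(1+\tau)^{2j}$. The matrix $J$ is bounded and Lipschitz on $\R^G\times\cK$.
\end{lemma}
\begin{proof}
Put $\tau_g=|y-\mu_g|$. A derivative of $f$ of order $j$, divided by $f$, is bounded by $C\sum_g(\phi_g/f)(1+\tau_g)^{2j}$. We have
\[
\phi_g/f\le C\min\big\{1,\ \exp(-\kappa\tau_g^2/2+\tau^2/(2\kappa))\big\}.
\]
If $\tau_g\le2\tau/\kappa$, use the first bound. Otherwise the second is at most $C\exp(-3\kappa\tau_g^2/8)$. In both cases $(\phi_g/f)(1+\tau_g)^{2j}\le C(1+\tau)^{2j}$, and the chain rule gives the first claim.

The integrand $f\,\nabla\log f\,\nabla\log f^T$ of $J$ and its first derivatives are therefore bounded by $C(1+\tau)^6f$. The integral of this function is bounded, because $\tau\le\tau_g$ for every $g$.
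\end{proof}

For a partition $\cP$ of $\{1,\dots,G\}$ and a block $\Gamma\in\cP$, put $f_\Gamma=\sum_{g\in\Gamma}\pi_g\phi_g$ and $s_\Gamma=\nabla\log f_\Gamma$. The information when only the block of the label is observed is
\[
J_\cP(\omega)=\sum_{\Gamma\in\cP}\int f_\Gamma s_\Gamma s_\Gamma^T\,dy .
\]
By translation, it depends on the means only through their differences within blocks.

\begin{lemma}\label{block}
If means in different blocks are at least $\Delta$ apart, then $0\le J_\cP-J\le Ce^{-c\Delta^2}\Id$. If the pairs $(\mu_g,\sigma_g)$ are distinct within each block, then $J_\cP$ is positive definite.
\end{lemma}
\begin{proof}
Since $\nabla\log f=\sum_\Gamma(f_\Gamma/f)s_\Gamma$,
\begin{equation}\label{missing}
J_\cP-J=\frac12\sum_{\Gamma\ne\Gamma'}\int\frac{f_\Gamma f_{\Gamma'}}{f}(s_\Gamma-s_{\Gamma'})(s_\Gamma-s_{\Gamma'})^Tdy\ \ge0 .
\end{equation}
The vector $s_\Gamma$ is the average of the scores $\nabla\log(\pi_g\phi_g)$, $g\in\Gamma$, with weights $\pi_g\phi_g/f_\Gamma$. Jensen's inequality gives $\int f_\Gamma\|s_\Gamma\|^4\le C$. Following \citet{LSY}, we bound $f_\Gamma f_{\Gamma'}/f$ by $(f_\Gamma f_{\Gamma'})^{1/2}$ and use
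\[
\int(\phi_g\phi_h)^{1/2}dy\le\exp\Big\{-\frac{(\mu_g-\mu_h)^2}{4(\sigma_g^2+\sigma_h^2)}\Big\}.
\]
By the Cauchy--Schwarz inequality,
\[
\int\frac{f_\Gamma f_{\Gamma'}}f\|s_\Gamma\|^2\le\Big(\int f_\Gamma\|s_\Gamma\|^4\Big)^{1/2}\Big(\int\frac{f_\Gamma f_{\Gamma'}}f\Big)^{1/2}\le Ce^{-c\Delta^2}.
\]
This proves the first claim.

Suppose that $v^TJ_\cP v=0$. Let $v$ change $\mu_g,\sigma_g^2,\pi_g$ at rates $v_{1g},v_{2g},v_{3g}$. Then for each block,
\[
\sum_{g\in\Gamma}\phi_g\Big\{v_{3g}+\pi_gv_{1g}\frac{y-\mu_g}{\sigma_g^2}+\pi_gv_{2g}\frac{(y-\mu_g)^2-\sigma_g^2}{2\sigma_g^4}\Big\}\equiv0,
\]
and \eqref{indep} gives $v=0$.
\end{proof}

\begin{lemma}\label{match}
Fix $\eta$ and $\epsilon,\delta>0$. There is $\gamma>0$ with the following property. If $\omega=(\mu,\eta)$ is $\epsilon$-separated, $\omega'\in\R^G\times\cK$ and $\|f_{\omega'}-f_\omega\|_{L_1}\le\gamma$, then some relabeling of $\omega'$ is within $\delta$ of $\omega$.
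\end{lemma}
\begin{proof}
Otherwise, take a sequence of counterexamples with $\gamma\to0$. Pass to a subsequence along which $\eta'$ converges and all differences among the $2G$ means converge in $[-\infty,\infty]$. Group together the means whose differences have finite limits.

Translate one group to a bounded region. The components outside it tend to zero pointwise. By Fatou's lemma, the limits of $f_\omega$ and $f_{\omega'}$ agree, so by \eqref{indep} they give the same weight to each normal density. Over all groups, $\omega$ produces $G$ distinct limiting components. Since $\omega'$ has only $G$ components, the two sets match one to one, with equal weights. This is a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{bounds}]
(a) The upper bound is \eqref{missing} for the partition into singletons. For the lower bound, it suffices to show that $J(\mu,\eta)\ge c\,\Id$ on the $\epsilon$-separated points. If not, there is a sequence of such points, and of unit vectors $v$, with $v^TJv\to0$. Pass to a subsequence along which $v$ converges and all $\mu_g-\mu_h$ converge in $[-\infty,\infty]$. Let $\cP$ join $g$ and $h$ when the limit is finite.

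By Lemma~\ref{block}, $v^TJ_\cP v\to0$. By Fatou's lemma, $J_\cP$ is singular at the limiting within-block differences. But separation keeps the pairs $(\mu_g,\sigma_g)$ distinct within blocks, which contradicts Lemma~\ref{block}.

(b) Let $\cP$ join the clusters with equal slope vectors. Within a block, the differences of means are differences of intercepts. They are nonzero and do not depend on $x$. So $\bar J=J_\cP(D(x)\theta)$ is constant and positive definite, and Lemma~\ref{block} gives both inequalities.

Center the covariates at their mean $\bar z$ over $T$. This is a reparametrization with determinant one. After reordering, $\bar I(T)$ becomes $\bd(k\bar J,\bar J_{\mu\mu}\otimes Z)$, where $\bar J_{\mu\mu}$ is the block for the means and $Z=\sum_{i\in T}(z_i-\bar z)(z_i-\bar z)^T$. The formula follows from $\det M(T)=k\det Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
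For $i\notin S_0$ and each layer $B_t$ used in $S_0$, the Cauchy--Schwarz inequality gives $(x_i^Ta)^2\le4q\,a^TM(B_t)a$. There are at least $k/(2q)$ such layers. Averaging over them yields $x_ix_i^T\le(8q^2/k)M(S_0)$. Hence $M(w)\le(1+8q^2)M(S_0)$.

It follows that $\sum_iw_iD_i^TD_i\le9q^2\sum_{i\in S_0}D_i^TD_i$. When the variances are distinct, Theorem~\ref{bounds}(a) gives $cD_i^TD_i\le I(x_i)\le CD_i^TD_i$, and the second claim follows.
\end{proof}

The proof of Theorem~\ref{main} needs three lemmas. Let $f_i$, $f_i'$ and $\tilde f_i$ be the densities of $y_i$ under $\theta$, $\theta'$ and $\tilde\theta$.

\begin{lemma}\label{fit}
As $n=|P|\to\infty$, we have $n^{-1}\sum_{i\in P}\|\tilde f_i-f_i\|_{L_1}^2\pto0$, uniformly in the covariates.
\end{lemma}
\begin{proof}
We use the averaged likelihood ratio, as in \citet{vdG}. Put
\[
l_i(\theta')=\log\frac{f_i'(y_i)+f_i(y_i)}{2f_i(y_i)} .
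\]
Concavity of the logarithm and Step 2 give $\sum_il_i(\tilde\theta)\ge-1/2$. Pinsker's inequality gives $\E l_i(\theta')\le-\|f_i'-f_i\|_{L_1}^2/8$. It therefore suffices to prove that
\begin{equation}\label{ulln}
\sup_{\theta'\in\R^{qG}\times\cK}\Big|\frac1n\sum_{i\in P}\{l_i(\theta')-\E l_i(\theta')\}\Big|\pto0 .
\end{equation}
Since $f_i'\le C$, we have $|l_i(\theta')|\le C(1+e_i^2)$. Multiplying each $l_i$ by $1\{|e_i|\le K\}$ thus changes the supremum by an amount whose mean tends to zero as $K\to\infty$, uniformly in $n$ and the covariates.

Fix $K$ and $\delta>0$. The truncated $l_i$ are bounded. They depend on $\theta'$ only through $\eta'$ and the numbers $x_i^T(\beta_h'-\beta_g)$. As functions of these arguments in $\cK\times[-\infty,\infty]^{G^2}$, they are equicontinuous over the label and over $|e_i|\le K$. So we can split $\cK$ into finitely many cells, and $\R$ into finitely many intervals, such that knowing the cell and the intervals determines each truncated $l_i$ to within $\delta$.

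The interval endpoints define $O(n)$ hyperplanes in $\R^{qG}$, so only $O(n^{qG})$ patterns of cells and intervals occur. Choose one $\theta'$ for each pattern. By Hoeffding's inequality and a union bound, the truncated supremum is at most $3\delta$ with probability at least $1-O(n^{qG})e^{-cn}$. This proves \eqref{ulln}.
\end{proof}

\begin{lemma}\label{spread}
Assume (b) or (c) of Theorem~\ref{main}. Fix $K\ge1$ and $\gamma>0$, and let $n\to\infty$ with $n\le N$. There is $\epsilon\in(0,1)$ such that, for large $N$, the following holds with probability at least $1-\gamma$. For every $a$ with $\|a\|\le\epsilon$, at least $\min(Kn,\epsilon N)$ data points $x$ satisfy
\begin{equation}\label{clear}
|x^Ta|\ge\epsilon|a|_n,\qquad |x^Tb|\ge\epsilon\min(\|x\|,|b|_n)\quad\text{for all }b\in\cB\cup(\cB+a).
\end{equation}
Moreover, $\lambda=O_P(k^{-c})$ for some $c>0$.
\end{lemma}
\begin{proof}
We start with a geometric observation. Let $L=2G^2+1$. In a given open subset of $\R^p$, take $pL+1$ small balls whose centers are in general position. If the radii and $\epsilon_0$ are small, each slab $\{u:|(1,u^T)v|<\epsilon_0\|v\|\}$ meets at most $p$ of the balls. Hence, for any $L$ vectors $v$, one of the balls avoids all their slabs.

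\emph{Case (b).} We claim that there are $\nu>2$, $C\ge1$ and $\alpha_0>0$ such that, for each $\alpha\in(0,\alpha_0]$, some invertible affine image $u$ of $z$ satisfies
\begin{equation}\label{regular}
\text{$u$ has density at least $\alpha/C$ on the unit ball,}\qquad \E\big[\|u\|^\nu1\{\|u\|>C\}\big]\le C\alpha .
\end{equation}
For bounded support, one fixed map works. For a $t$ distribution with $\nu_0$ degrees of freedom, multiply the standardized vector by $\alpha^{1/\nu_0}$ and take $2<\nu<\nu_0$.

For a log-concave density $\psi$, place a mode at $0$ and let $V_s=\{\psi\ge\psi(0)e^{-s}\}$ for $s\ge1$. Log-concavity gives $V_s\subset V_{ts}\subset tV_s$ for $t\ge1$. So $\alpha(s)=\psi(0)e^{-s}\mathrm{vol}(V_s)$ is continuous and tends to zero. Choose $s$ with $\alpha(s)=\alpha$. By John's theorem, an affine map takes $V_s$ to a set between the balls of radii $1$ and $p$ about the origin. This gives the density bound. For $j\ge0$, the shell $V_{s+j+1}\setminus V_{s+j}$ lies in $(j+2)V_s$. It has probability at most $(j+2)^pe^{-j}\alpha$, and $\|u\|\le2p(j+2)$ on it. Summing over $j$ proves \eqref{regular}.

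Place the small balls in the unit ball. Each has probability at least $c_1\alpha$. Take $\alpha=\min\{2Kn/(c_1N),\alpha_0\}$. With probability tending to one, each ball then contains at least $\min(Kn,c_1\alpha_0N/2)$ of the $u_i$.

Write $x^Ta=(1,u^T)\bar a$. Since $N\alpha=O(n)$, \eqref{regular} gives $\sum_i\|u_i\|^\nu1\{\|u_i\|>C\}=O_P(n)$. Hence, uniformly in $a\in\R^q$,
\begin{equation}\label{norms}
|a|_n\le O_P(1)\|\bar a\|,\qquad |a|_1\le O_P(n^{1/\nu})\|\bar a\| .
\end{equation}
The points in a ball that avoids the slabs of $\bar a$ and of all the $\bar b$ satisfy \eqref{clear}. They also show that $|a|_n\ge c\|\bar a\|$. Taking $n=k$ gives $\lambda=O_P(k^{2/\nu-1})$.

\emph{Case (c).} Write $\log z_l=\mu_{zl}+\sigma_{zl}\xi_l$, where $\xi\sim N(0,\rho)$ has density $\varphi_\rho$. For $\alpha\le\alpha_0=1/2$, choose $t\ge0$ with $\mathbb P(\xi_1>t)=\alpha$, and put $s_{lj}=\exp(\mu_{zl}+\sigma_{zl}\rho_{lj}t)$.

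The vector $\xi-t\rho_{\cdot j}$ has density $\varphi_\rho(\zeta)\exp(-t\zeta_j-t^2/2)$, which is at least $c\alpha$ on $[-1,0]^p$. So $u^{(j)}=(z_l/s_{lj})_{l\le p}$ has density at least $c\alpha$ on a fixed box. Place the small balls in this box and choose $\alpha$ as in case (b). The same counts then hold for each $j$.

Given $\xi_j>t$, the excess $\xi_j-t$ is stochastically smaller than a half-normal variable. Thus $\E[(z_j/s_{jj})^41\{z_j>s_{jj}\}]\le C\alpha$. It follows that \eqref{norms} holds with $\nu=4$ and with $\|\bar a\|$ replaced by $|a_0|+\max_js_{jj}|a_j|$.

Given $a$, take $j$ attaining this maximum, and choose a ball that avoids the slabs in the coordinates $u^{(j)}$. Its points satisfy
\[
|x^Ta|\ge c(|a_0|+s_{jj}|a_j|),\qquad |x^Tb|\ge c\max_ls_{lj}|b_l|\ge c\|x\| .
\]
The last step uses three facts: all $|b_l|\ge c$ for $l\ge1$ when $\epsilon$ is small, $\|x\|\le1+C\max_ls_{lj}$, and $s_{jj}\ge e^{\mu_{zj}}$. Both conclusions follow as before.
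\end{proof}

In cases (b) and (c), we therefore have $m\lambda\pto0$. Also, by the law of large numbers, with probability tending to one,
\begin{equation}\label{lln}
|b|_n\ge|b|_N\ge c\|b\|\quad\text{for all $b$ and $n$}.
\end{equation}

\begin{lemma}\label{pilot}
Under the conditions of Theorem~\ref{main}, after relabeling, $\max_{i\in R}\|D_i(\tilde\theta-\theta)\|\pto0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{fit}, there is a sequence $\gamma_N\to0$ such that, with probability tending to one, all but $\gamma_Nm$ pilot points satisfy $\|\tilde f_i-f_i\|_{L_1}\le\gamma_N$. Call these points \emph{good}. Below we work on events whose probability can be made arbitrarily close to one.

\emph{Case (a).} Lemma~\ref{match} applies at every good point. The relabeling must match the variances, so it is the same at all of them. Some layer consists only of good points, and $x^T(\tilde\beta_g-\beta_g)\to0$ on that layer. Every point of $R$ is a combination of that layer with bounded coefficients, and the claim follows.

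\emph{Cases (b) and (c).} We first show that, for fixed $\delta>0$ and large $N$,
\begin{equation}\label{hit}
\begin{gathered}
\text{every $U\subset R$ with $|U|\ge m$ contains a point $i'$ such that}\\
\text{$\|\iota_i-\iota_{i'}\|\le\delta$ for some good pilot point $i\in R$.}
\end{gathered}
\end{equation}
Split $Q$ into $L$ equal cubes of diameter at most $\delta/2$. One cube contains at least $m/L$ points of $U$. For large $m$, it also contains at least $m/(2L)$ of the first $m$ terms of the equidistributed sequence. Either all those points of $U$ enter the pilot, or one of them is never chosen. In the second case, each of those terms receives a pilot point within $\delta$ of the unchosen point. In both cases, at least $m/(2L)>\gamma_Nm$ pilot points are within $\delta$ of $U$. This proves \eqref{hit}.

Next we show that $\tilde\theta\to\theta$. The covariate density is bounded below on some ball. In it, fix $pG!+1$ points in general position, none on a hyperplane $x^Tb=0$ with $b\in\cB$. Since $m=o(N)$, any small fixed neighborhood of each contains at least $m$ points of $R$. The vector $z$ is a continuous function of $x/\|x\|$, so \eqref{hit} provides a good pilot point near each of the fixed points.

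Lemma~\ref{match} applies at these good points, and $p+1$ of them use the same relabeling. The matrix of their vectors $x$ has a bounded inverse. Hence $\tilde\theta\to\theta$ under that relabeling.

Finally, fix $g$ and put $a=\tilde\beta_g-\beta_g$, so that $a\to0$. For $i\in R\cup B_m$ and any $v$, each of the $m$ layers contains a point with $|x^Tv|\ge|x_i^Tv|/(2q)$. Therefore
\begin{equation}\label{depth}
|x_i^Tv|\le2q|v|_m,\qquad i\in R\cup B_m .
\end{equation}
Apply Lemma~\ref{spread} with $n=m$ and $K=q+1$. At least $m$ points of $R$ satisfy \eqref{clear}. By \eqref{hit}, one of them, $x'$, has its $\iota$ within $\delta$ of that of a good pilot point $x$. Using \eqref{depth} on $B_m$, we get for every $v$
\[
|x^Tv-x'^Tv|\le2q^{3/2}\delta|v|_m,\qquad
\Big|\frac{x^Tv}{\|x\|}-\frac{x'^Tv}{\|x'\|}\Big|\le\delta\|v\| .
\]
For small $\delta$, the point $x$ thus satisfies \eqref{clear} with $\epsilon/2$ in place of $\epsilon$. By \eqref{lln} and $\|x\|\ge1$, the numbers $|x^Tb|$, $b\in\cB\cup(\cB+a)$, are bounded away from zero.

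Lemma~\ref{match} now applies at $x$. It gives an index $h$ with $x^T(\tilde\beta_g-\beta_h)\to0$ and $\tilde\sigma_g-\sigma_h\to0$. Since $\tilde\sigma_g\to\sigma_g$, we have $\sigma_h=\sigma_g$. If $h\ne g$, then $\tilde\beta_g-\beta_h\in\cB+a$, a contradiction. So $x^Ta\to0$. The first inequality in \eqref{clear} gives $|a|_m\to0$, and \eqref{depth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Steps 3 and 4 do not depend on the labeling, so we label $\tilde\theta$ as in Lemma~\ref{pilot}.

\emph{Normalization.} With $S_0$ from Algorithm~\ref{peel}, put
\[
H=\sum_{i\in S_0}D_i^TD_i,\qquad E_i=D_iH^{-1/2},\qquad A(w)=H^{-1/2}I(w)H^{-1/2}.
\]
Define $\tilde A(w)$ and $A_*$ from $\tilde I(w)$ and $I_*$ in the same way. Theorem~\ref{rate} gives
\begin{equation}\label{E}
\sup_{w\in\cW}\sum_iw_i\|E_i\|^2\le C,\qquad \max_i\|E_i\|^2\le9q^2\lambda .
\end{equation}
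Since $J$ is bounded, all $A(w)$ and $\tilde A(w)$ are bounded. Changing $w$ by $O(m)$ in the $\ell_1$ norm changes them by $O(m\lambda)=o_P(1)$.

\emph{The optimum is nondegenerate.} We show that $\det A_*$ is bounded away from zero in probability, so that $\|A_*^{-1}\|=O_P(1)$. In case (a), Theorem~\ref{bounds}(a) gives $A(S_0)\ge c\,\Id$.

In cases (b) and (c), use Lemma~\ref{spread} with $n=k$ and $K=1$, together with \eqref{lln}. For some $\epsilon'>0$, the set $\Omega=\{i:|x_i^Tb|\ge\epsilon'\text{ for all }b\in\cB\}$ contains, for every $a$, at least $\lceil\epsilon k\rceil$ points with $|x_i^Ta|\ge\epsilon|a|_k$. Apply Theorem~\ref{rate} to $\Omega$ with subdata size $\lceil\epsilon k\rceil$. It gives $T_0\subset\Omega$ such that, for all $a$,
\[
9q^2a^TM(T_0)a\ge\epsilon^3k|a|_k^2\ge\epsilon^3a^TM(S_0)a .
\]
By Theorem~\ref{bounds}(a), $A(T_0)\ge c\,\Id$. This remains true when $T_0$ is enlarged to $k$ points.

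\emph{Efficiency.} Lemmas~\ref{deriv} and~\ref{pilot}, together with \eqref{E}, give
\[
\sup_{w\in\cW'}\|\tilde A(w)-A(w)\|\le C\max_{i\in R}\|D_i(\tilde\theta-\theta)\|\pto0 .
\]
Any $w\in\cW$ can be moved into $\cW'$ by setting it to zero on $P$ and scaling it down. The change in $\ell_1$ norm is $|P|=O(m)$.

The polytope in Step 3 is the intersection of a cube with at most $d(d+1)/2+1$ hyperplanes. Its extreme points have at most that many fractional coordinates, so rounding changes $w$ by $O(1)$. These facts yield
\[
\det A(S')\ge\det A_*-o_P(1),\qquad A(\hat S)=A(S')+o_P(1).
\]
The function $\log\det$ is strongly concave on bounded convex sets of positive definite matrices, and $A_*$ maximizes it over the convex set $\{A(w):w\in\cW\}$. Hence
\[
c\|A(\hat S)-A_*\|^2\le\log\det A_*-\log\det A(\hat S)\pto0 .
\]
This proves the first part of \eqref{eq:main} and $\Eff(\hat S)\pto1$. First-order optimality gives $\tr\{I_*^{-1}I(w)\}\le d$, so $I(w)\le dI_*$ for all $w\in\cW$. The last assertion of the theorem follows.

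\emph{The estimator.} Condition on the covariates and the pilot responses. The $y_i$, $i\in S'$, are then independent and follow the model. In the coordinates $v=H^{1/2}(\theta'-\theta)$, their loglikelihood is
\[
\Lambda(v)=\sum_{i\in S'}\log f_{D_i\theta+E_iv}(y_i).
\]
The score $\nabla\Lambda(0)$ has mean zero and covariance $A(S')$. By Lemma~\ref{deriv} and \eqref{E}, the third absolute moments of its terms sum to $O(\sqrt\lambda)$. Lyapunov's theorem shows that $A_*^{-1/2}\nabla\Lambda(0)$ is conditionally asymptotically standard normal.

The Hessian $\nabla^2\Lambda(0)$ has mean $-A(S')$, and its entries have variance at most $C\sum_{i\in S'}\|E_i\|^4=O(\lambda)$.

Choose $\delta_N\to0$ so slowly that $\sqrt\lambda$ and the error in Lemma~\ref{pilot} are both $o_P(\delta_N)$. On the convex set $V=\{v:\max_{i\in S'}\|E_iv\|\le\delta_N\}$, Lemma~\ref{deriv} gives
\[
\|\nabla^2\Lambda(v)-\nabla^2\Lambda(0)\|\le C\delta_N\sum_{i\in S'}\|E_i\|^2(1+|e_i|)^6=O_P(\delta_N).
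\]
Thus $\nabla^2\Lambda=-A_*+o_P(1)$ uniformly on $V$. By \eqref{E}, $V$ contains any fixed ball with probability tending to one. So, with probability tending to one, $\Lambda$ is strictly concave on $V$ and has exactly one stationary point there, namely
\[
\hat v=A_*^{-1}\nabla\Lambda(0)+o_P(1).
\]
In the distance of Step 4, this root is within $o_P(\delta_N)$ of $\tilde\theta$. Every other root lies outside $V$, at distance at least $c\delta_N$ from $\tilde\theta$. Hence $\hat v=H^{1/2}(\hat\theta-\theta)$.

Finally, $I_*^{1/2}=OA_*^{1/2}H^{1/2}$ for an orthogonal matrix $O$ that does not depend on the responses. This gives the second part of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of the claim in Remark 1]
The preceding proof shows that $\|\tilde A(w^D)^{-1}\|=O_P(1)$. So there is $\delta=o_P(1)$, $\delta\ge0$, such that each $w\in\cW$ has a $w'\in\cW'$ with $A(w)\le\tilde A(w')+\delta\tilde A(w^D)$. Since $\cW'$ is convex, $\Psi(I(w))\le(1+\delta)\Psi(\tilde I(w^\Psi))$.

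Also, $A(\hat S)=(1-\gamma)\tilde A(w^\Psi)+\gamma\tilde A(w^D)+o_P(1)$. With probability tending to one, this is at least $(1-\gamma)\tilde A(w^\Psi)$. The two inequalities give the claim.
\end{proof}

For the remaining proofs we need some facts about Gaussian samples. Write $z_{ij}$ in the normal case, or $\log z_{ij}$ in the lognormal case, as $\mu_{zj}+\sigma_{zj}\xi_{ij}$ with $\xi_i\sim N(0,\rho)$. Put $t=\sqrt{2\log N}$. The following facts are standard \citep{Galambos}.
\begin{itemize}
\item For fixed $k$, the $k$ largest and $k$ smallest values of $\xi_{1j},\dots,\xi_{Nj}$ are $\pm t+o_P(1)$.
\item The values with rank $\sqrt N+O(1)$ from the top are $t/\sqrt2+o_P(1)$.
\item We have $\max_i\xi_i^T\rho^{-1}\xi_i=t^2\{1+o_P(1)\}$.
\end{itemize}
If $i$ is chosen by its rank in covariate $j$, then
\begin{equation}\label{conc}
\xi_i=\xi_{ij}\rho_{\cdot j}+\zeta,
\end{equation}
where $\zeta_j=0$ and $(\zeta_l)_{l\ne j}$ has a fixed nondegenerate normal law, independent of all values of covariate $j$. Since $|\rho_{lj}|<1$ for $l\ne j$, the groups chosen by rank in IBOSS, or in Theorem~\ref{nopilot}(b), are disjoint with probability tending to one.

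In the lognormal case, no nontrivial linear combination of $1$ and the $e^{\sigma_{zl}\zeta_l}$, $l\ne j$, has an atom at zero. By compactness, such a combination with a unit coefficient vector is bounded away from zero in probability, uniformly in the coefficients. Conditioning on covariate $j$ therefore gives, for fixed $b$,
\begin{equation}\label{small}
|b_0+b_jz_{ij}|+\sum_{l\ne j}|b_l|\exp(\mu_{zl}+\sigma_{zl}\rho_{lj}\xi_{ij})\le O_P(1)\,|x_i^Tb| .
\end{equation}
An invertible affine map of the covariates is a linear reparametrization, so it affects neither efficiencies nor Loewner comparisons.

\begin{proof}[Proof of Theorem~\ref{nopilot}]
(a) We first show that $\min_{i\in S}\|\zeta_i\|\pto\infty$. Fix $K$. The half-spaces $\{v^T\zeta>K\}$ with $\|v\|=1$ all have the same positive probability. By the Glivenko--Cantelli theorem for half-spaces, with probability tending to one, each contains more than $k$ data points. The convex hull of the unselected $\zeta_i$ then contains the ball of radius $K$ in its interior.

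For $i\in S$, let $M_-=M(S\setminus\{i\})$. The function
\begin{equation}\label{convex}
z\mapsto\det(M_-+xx^T)=\det M_-+x^T\mathrm{adj}(M_-)x
\end{equation}
is a convex polynomial. It is not constant when $\det M(S)>0$. Otherwise $\mathrm{adj}(M_-)$ would vanish outside its first diagonal entry, so that $\det M_-=0$ and $M_-\mathrm{adj}(M_-)=0$. The first diagonal entry of $M_-$ is $k-1>0$, so this forces $\mathrm{adj}(M_-)=0$ and $\det M(S)=0$.

Since no exchange helps, the value of \eqref{convex} at $z_i$ is at least its maximum on the hull. A nonconstant convex polynomial has no local maximum, so $\zeta_i$ is not interior to the hull. Hence $\|\zeta_i\|>K$.

By Theorem~\ref{bounds}(b),
\begin{equation}\label{loss}
0\le\tr\big[\bar I(S)^{-1}\{\bar I(S)-I(S)\}\big]\le C\sum_{i\in S}h_ie^{-c\Delta(x_i)^2},
\end{equation}
where $h_i=Gx_i^TM(S)^{-1}x_i+(2G-1)/k$ and $\sum_{i\in S}h_i=d$. Replace every $\zeta_i$ by $O\zeta_i$, where $O$ is one independent, uniformly distributed orthogonal matrix. This changes neither the law of the data, nor $S$, the $h_i$ or the $\|\zeta_i\|$.

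For fixed $v\ne0$ and a unit vector $u$, the variable $v^TOu$ is almost surely nonzero, and its law does not depend on $u$. By dominated convergence, the mean of $e^{-c\Delta(x_i)^2}$ over $O$ tends to zero as $\|\zeta_i\|\to\infty$. So the right side of \eqref{loss} is $o_P(1)$, and $\det I(S)/\det\bar I(S)\pto1$. The determinant formula in Theorem~\ref{bounds}(b) completes the proof.

(b) Use the rescaled covariates $u_{ij}=\exp\{\sigma_{zj}(\xi_{ij}-t)\}$. They are at most $1+o_P(1)$. For $j\ne l$, we have $\max_i(\xi_{ij}+\xi_{il})=\sqrt{2+2\rho_{jl}}\,t+o_P(1)$, so $\max_i\min(u_{ij},u_{il})\pto0$. All $u_i$ are therefore within $o_P(1)$ of the simplex whose vertices are the origin and the unit vectors.

By \eqref{convex}, $\det M$ is convex in each point. Over this simplex it is thus maximized by placing all points at vertices, where it equals the product of the $p+1$ multiplicities. Hence $\max_T\det M(T)\le\Pi_k+o_P(1)$.

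By \eqref{conc}, the points with the largest values of covariate $j$ tend to the $j$th unit vector, and the other $n_0$ points tend to the origin. So $\det M(S)\pto\Pi_k$. At each selected point, the covariate that defines its rank tends to infinity. By \eqref{small}, $\Delta(x_i)\pto\infty$, and Theorem~\ref{bounds}(b) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ib}]
(a) Use the covariates $u_i=\xi_i/t$, for which $I(T)=O_P(1)$ uniformly in $T$. The IBOSS points tend to $\pm\rho_{\cdot j}$, so $M(S_{IB})\pto\bd(k,(k/p)\rho^2)$.

Let $b\ne0$ have slope part $v$. At a point chosen for covariate $j$, \eqref{conc} gives $x_i^Tb=\xi_{ij}(\Sigma_zv)_j/\sigma_{zj}+W$, where $W$ has a fixed law. If $(\Sigma_zv)_j\ne0$, this diverges. If $(\Sigma_zv)_j=0$, then $W$ has the law of $x_1^Tb$, which is almost surely nonzero. In both cases $|x_i^Tb|$ is bounded away from zero in probability. Theorem~\ref{bounds}(a) gives $I(S_{IB})^{-1}=O_P(1)$, and hence rate optimality.

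Apply the arithmetic--geometric mean inequality to the eigenvalues of $\rho^{-1}\sum_{i\in T}u_iu_i^T$. Uniformly in $T$,
\[
\det M(T)\le k\det\Big(\sum_{i\in T}u_iu_i^T\Big)\le k(k/p)^p\det\rho+o_P(1).
\]
IBOSS applied to the vectors $\rho^{-1/2}\xi_i$ attains this bound. So $\det M(S_{IB})/\max_T\det M(T)\pto\det\rho$. By Theorem~\ref{nopilot}(a), $\max_T\det I(T)/\max_T\det\bar I(T)\pto1$. Theorem~\ref{bounds}(b) now gives the inequality. Under the stated condition, $\Delta(x_i)\pto\infty$ on $S_{IB}$, which gives equality.

(b) Use the covariates $u_{ij}$ from the proof of Theorem~\ref{nopilot}(b). Again $I(T)=O_P(1)$ uniformly in $T$. The upper points for covariate $j$ tend to the $j$th unit vector, and all lower points tend to the origin. By \eqref{small}, $|x_i^Tb|\pto\infty$ at the upper points for every $b\in\cB$. By Theorem~\ref{bounds}(a), IBOSS is rate optimal if all these $|x_i^Tb|$ are also bounded away from zero in probability at one lower point.

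If some $\rho_{lj}\le0$, then \eqref{small} shows this at the lower points for covariate $j$. If all $\rho_{lj}>0$, then $z_i\pto0$ and $x_i^Tb\pto b_0$ at every lower point. This suffices unless $b_0=0$ for some $b=\beta_g-\beta_h\in\cB$.

In that exceptional case, consider the direction that changes the means of clusters $g$ and $h$ at the rates
\[
\Big(1-\sum_ju_{ij}\Big)\Big/\pi_g\qquad\text{and}\qquad-\Big(1-\sum_ju_{ij}\Big)\Big/\pi_h .
\]
At the upper points these rates tend to zero. At the lower points the two components coincide in the limit, so their contributions to the score cancel. Since $J$ is bounded and continuous, the information in this direction tends to zero, and $\det I(S_{IB})\pto0$. For the set $S$ of Theorem~\ref{nopilot}(b), \eqref{small} and Theorem~\ref{bounds}(a) give $I(S)^{-1}=O_P(1)$. Hence $\Eff(S_{IB})\pto0$.

(c) In the same coordinates, $\det M(S_{IB})\pto pr\cdot r^p$. The inequality follows from Theorems~\ref{bounds}(b) and~\ref{nopilot}(b). If every column of $\rho$ has a negative entry, \eqref{small} gives $\Delta(x_i)\pto\infty$ on all of $S_{IB}$. Then $I(S_{IB})-I_C(S_{IB})\pto0$. The matrix $I_C(S_{IB})$ is block diagonal, with $\beta_g$ block $(\pi_g/\sigma_g^2)M(S_{IB})$. This gives the equality and the equivalence.

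If column $j$ has no negative entry, then $z_i=O_P(1)$ at a lower point $i$ for covariate $j$. By \eqref{missing}, the $(\mu_g,\mu_g)$ entry of $J_C-J$ is positive. It is also continuous, so at this point it is bounded away from zero in probability. With probability close to one, the $\beta_g$ block of $I(S_{IB})$ is therefore at most
\[
(\pi_g/\sigma_g^2)M(S_{IB})-c\,(1,u_i^T)^T(1,u_i^T).
\]
A diagonal block of an inverse dominates the inverse of that block, and $M(S_{IB})$ has a nonsingular limit. So the equivalence fails.
\end{proof}

\end{document}
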